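\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\prof}{prof}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ovl}{ovl}
\newcommand{\fin}{\models_{\mathrm{fin}}}
\newcommand{\unr}{\models_{\mathrm{unr}}}
\newcommand{\clo}{\Sigma^{\mathrm{f}*}}
\newcommand{\Qk}{\mathcal{Q}_k}
\newcommand{\GC}{\mathsf{GC}^2}

\title{Finite Open-World Query Answering with\\ Functional Dependencies and Unary Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

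\begin{abstract}
Finite open-world query answering (FQA) asks whether a query holds in every finite instance that contains given facts and satisfies given constraints. Amarilli and Benedikt solved it for functional dependencies (FDs) with unary inclusion dependencies. They asked about conjunction, disjunction, constants, and the expressive languages known in arity two. We show that FQA is decidable for arbitrary FDs together with \emph{unary rules}. Such a rule exports one variable from any conjunctive query. Its head is built from inclusion tests, Boolean connectives and number restrictions, the last on relations whose unary FDs are keys. This covers the two-variable guarded fragment with counting. The problem is 2EXPTIME-complete, and coNP-complete in data complexity. For Horn rules we also prove finite controllability up to finite closure. Last, we show that FQA becomes undecidable once heads over arbitrary relations may contain a second atom, a repeated variable, or a constant.
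\end{abstract}

\section{Introduction}

A database rarely lists everything that is true, and integrity constraints tell us something about the facts that it omits. In \emph{open-world query answering} we are given a finite instance $I_0$, constraints $\Sigma$ and a query $Q$, and we ask whether $Q$ holds in all superinstances of $I_0$ that satisfy $\Sigma$. The \emph{unrestricted} problem (UQA) considers all such superinstances, and the \emph{finite} problem (FQA) only the finite ones. Constraints for which the two always agree are \emph{finitely controllable}. Our queries are unions of conjunctive queries (UCQs).

Constraints that only demand new facts are well understood. Inclusion dependencies are finitely controllable and have decidable query answering \cite{JK,Ros11}, and so does the guarded fragment \cite{BGO}. \emph{Functional dependencies} (FDs) behave differently, because on finite instances they force inequalities between cardinalities. Together with general inclusion dependencies they make both problems undecidable \cite{CLR,Ros11}.

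Two lines of work decide FQA without finite controllability. The first restricts the arity to two. Pratt-Hartmann \cite{PH} handles the two-variable guarded fragment with counting, $\GC$. For Horn description logics, Rosati \cite{Ros08} and Ib\'a\~nez-Garc\'ia, Lutz and Schneider \cite{ILS} reduce FQA to UQA. The second line allows any arity. Amarilli and Benedikt \cite{AB} prove that FDs and \emph{unary inclusion dependencies} (UIDs) are finitely controllable up to the finite closure of Cosmadakis, Kanellakis and Vardi \cite{CKV}. They leave open what happens with conjunction, disjunction and constants, and whether the languages of \cite{PH,ILS} extend to higher arity. Combinations of this kind have been studied over unrestricted models \cite{CDL,AB15}, but we know of no corresponding decidability result for FQA.

\emph{We give a decidable common extension of the two lines of work, and show that its most immediate further extensions are undecidable.} A \emph{unary rule} has the form $\forall x\,(\beta(x)\to\varphi(x))$, where $\beta$ is any conjunctive query. The head $\varphi$ may test whether $x$ occurs at any position of any relation, and may use all Boolean connectives. It may also use nested, qualified number restrictions on \emph{flat} relations, namely those whose unary FDs are keys. Binary relations and relations in Boyce--Codd normal form are flat. Section~\ref{sec:overall} has the formal definitions.

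\begin{theorem}[Main theorem]\label{thm:main}
FQA for UCQs under FDs and unary rules is decidable, on signatures of arbitrary arity. It is 2EXPTIME-complete in combined complexity and coNP-complete in data complexity.
\end{theorem}

Decidability persists if we add guarded sentences over the relations that carry no FD and no number restriction (Proposition~\ref{prp:guarded}). Thus the decidable cases of \cite{BGO}, \cite{PH} and \cite{AB} can be used together, with queries and rule bodies that span all three.

The closure theorem of \cite{AB} also extends. A \emph{Horn rule} has the head of a UID, but its body is any connected conjunctive query. The finite closure $\clo$ now consists of the finitely implied FDs, Horn rules and conditional unary FDs (Definition~\ref{def:closure}).

\begin{theorem}\label{thm:horn}
Let $\Sigma$ consist of FDs and Horn rules. For every finite instance $I_0$ and UCQ $Q$, we have $(I_0,\Sigma)\fin Q$ iff $(I_0,\clo)\unr Q$. Further, FQA under $\Sigma$ has PTIME data complexity.
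\end{theorem}

One would like to drop flatness, and so obtain the full higher-arity analogue of the languages of \cite{PH,ILS} with arbitrary FDs. This is impossible, even without disjunction or counting.

\begin{theorem}\label{thm:undec}
FQA for conjunctive queries is undecidable, for a fixed set of constraints and a fixed one-fact instance, in each of the following classes:
\begin{itemize}
\item[(a)] unary FDs, UIDs, and rules $B(y)\to\exists x\mathbf z\,(R(x,y,\mathbf z)\wedge A(x))$, where the arguments of $R$ are distinct variables in any order;
\item[(b)] unary FDs and Horn rules, when a head may repeat an existential variable, even if the rules are non-conflicting;
\item[(c)] FDs and Horn rules, when heads may mention one fixed constant.
\end{itemize}
\end{theorem}

Unary FDs were known to make unrestricted reasoning undecidable in the much richer logic $\mathcal{DLR}$ \cite{CDL}, and for general single-head frontier-one rules \cite[Theorem~5.1]{AB15}. For class (b), however, UQA is decidable \cite[Theorem~5.3]{AB15}.

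Our proofs draw on several existing ideas:
\begin{itemize}
\item describing finite models by linear inequalities, and finding a solution of maximal support \cite{LN,CL,LST,PH};
\item building dense models of FDs whose elements are restrictions of functions \cite{AB};
\item removing short cycles with a group of large girth \cite{Otto}, while moving overlapping facts together as in the mixed product of \cite{AB};
\item taking direct products of models of Horn dependencies \cite{Fagin}.
\end{itemize}
The main new ingredient is a linear system that is exact for FDs of any arity. Each element is divided evenly among the facts that contain it at a given position, and the resulting weights only have to decrease along a preorder. Any such weights can be realized by blocks that a query cannot distinguish from a single fact.

\paragraph{Paper structure.}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:overall} presents the language and the linear system. Sections~\ref{sec:weigh}--\ref{sec:glue} show that the system is exact for a simple form of rules. Section~\ref{sec:counting} deduces Theorem~\ref{thm:main}. Sections~\ref{sec:horn} and~\ref{sec:undec} prove Theorems~\ref{thm:horn} and~\ref{thm:undec}.

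\section{Background}\label{sec:background}

\paragraph{Instances.}
A finite signature $\sigma$ consists of relations $R$ of arity $n\geq1$, with \emph{positions} $R^1,\dots,R^n$. We write $p$ for $R^p$ when $R$ is clear. An \emph{instance} $I$ is a set of facts, and $\dom(I)$ is the set of elements in these facts. We write $\pi_{R^p}(I)$ for the set of elements that occur at $R^p$. The \emph{profile} of an element is $\prof_I(a)=\{R^p\mid a\in\pi_{R^p}(I)\}$. The \emph{overlap} $\ovl(F,F')$ of two facts of the same relation is the set of positions where they agree.

\paragraph{Dependencies.}
An FD $R^L\to R^r$, with $L$ non-empty and $r\notin L$, says that two $R$-facts that agree on $L$ agree on $r$. It is \emph{unary} (a UFD) if $|L|=1$. Given FDs $\Phi$, a set $O$ of positions of $R$ is \emph{closed} if $L\subseteq O$ implies $r\in O$ for each FD $R^L\to R^r$ of $\Phi$. Intersections of closed sets are closed, and an instance satisfies $\Phi$ iff all its overlaps are closed. A position is a \emph{key} if $\Phi$ implies that it determines all others. We write $x\in R^p$ for the formula saying that $x$ occurs at $R^p$. A UID is a sentence $\forall x\,(x\in R^p\to x\in S^q)$.

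\paragraph{Queries.}
A conjunctive query (CQ) is an existentially quantified non-empty conjunction of relational atoms. It is \emph{connected} if its atoms are connected through shared variables. A \emph{pointed query} is a connected CQ with one free variable. We regard a connected finite instance with a distinguished element as a pointed query.

The UCQs to be answered are Boolean and constant-free. As usual, constants and answer tuples can be encoded by fresh unary relations. We write $(I_0,\Sigma)\unr Q$ if every superinstance of $I_0$ that satisfies $\Sigma$ satisfies $Q$, and $(I_0,\Sigma)\fin Q$ if every finite one does. A finite superinstance that satisfies $\Sigma$ but not $Q$ is a \emph{countermodel}.

\section{Unary Rules and Overall Approach}\label{sec:overall}

\subsection{The Constraint Language}

Fix FDs $\Phi$. A relation is \emph{flat} if the determining position of each of its UFDs is a key. Nothing is required of its other FDs.

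\begin{definition}\label{def:rules}
The \textbf{unary formulas} in a variable $x$ are generated as follows.
\begin{itemize}
\item The formula $x\in R^p$ is one, for every position $R^p$.
\item Boolean combinations of unary formulas in $x$ are unary formulas in $x$.
\item The \textbf{counting formula} $\exists^{\geq m}\mathbf y\,(A\wedge\psi)$ is one. Here $A$ is an atom of a flat relation of arity at least two, whose arguments are $x$ and $\mathbf y$, each used once, and $\psi$ is a Boolean combination of unary formulas in these variables. If $A$ is binary, $\psi$ may also use equality and binary atoms over the two variables of $A$. The quantifier counts tuples, and $m$ is written in binary.
\end{itemize}
A \textbf{unary rule} is a sentence $\forall x\,(\beta(x)\to\varphi(x))$, where $\beta$ is a CQ with one free variable and $\varphi$ is a unary formula. It is a \textbf{Horn rule} if $\beta$ is connected and $\varphi$ has the form $x\in R^p$.
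\end{definition}

UIDs are Horn rules. Constraints in $\GC$ reduce to unary rules, as follows. After guessing the truth values of closed subformulas, we are left with sentences $\forall x\,\varphi(x)$ and $\exists x\,\varphi(x)$ for unary formulas $\varphi$. The former is expressed by one rule per position. For the latter, we add a fact $W(a)$ with $W$ and $a$ fresh, and the rule $W(x)\to\varphi(x)$. Asking for a fresh witness is harmless, since two disjoint copies of a countermodel form a countermodel.

\begin{definition}\label{def:closure}
A \textbf{conditional UFD} is the universal closure of an implication
\[
\beta\wedge R(\mathbf x')\wedge x'_p=x_p\;\to\; x'_q=x_q,
\]
where $\beta$ is a connected conjunction of atoms containing $R(\mathbf x)$, and $\mathbf x'$ are distinct fresh variables. For FDs and Horn rules $\Sigma$, the \textbf{finite closure} $\clo$ is the set of FDs, Horn rules and conditional UFDs that hold in all finite models of $\Sigma$.
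\end{definition}

For UIDs and FDs, it follows from \cite{AB} that $\clo$ is logically equivalent to the closure of \cite{CKV}. On that class, therefore, the equivalence in Theorem~\ref{thm:horn} is the one proved in \cite{AB}. Beyond it, conditional UFDs are needed.

\begin{example}
Let $R$ be ternary, with FDs $R^2\to R^1$ and $R^{1,3}\to R^2$. It is not flat. Take the rules $A(x)\to x\in R^1$ and $A(x)\wedge R(x,y,z)\to A(y)$. For $x\in A$, the sets $\{y\mid\exists z\,R(x,y,z)\}$ are non-empty, disjoint subsets of $A$. In a finite model they must be singletons that cover $A$. Hence $\clo$ contains $R(x,y,z)\wedge A(y)\to A(x)$ and
\[
A(x)\wedge R(x,y,z)\wedge R(x,y',z')\to y=y',
\]
although $R^1\to R^2$ is not finitely implied.
\end{example}

\subsection{Colors, Types and Weights}

Most of the proof concerns a simpler kind of rule. A \emph{basic rule} has the form $\forall x\,(\alpha(x)\to\prof(x)\in\mathcal P)$, where $\alpha$ is a pointed query and $\mathcal P$ is a set of profiles. Horn rules are basic, and taking $\mathcal P=\emptyset$ forbids $\alpha$. Until the end of Section~\ref{sec:glue}, $\Sigma$ consists of FDs $\Phi$ and basic rules whose bodies have at most $k$ atoms, where $k\geq1$.

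Let $\Qk$ be the finite set of pointed queries with at most $k$ atoms, up to renaming. A \emph{color} is a subset of $\Qk$. The color $\col_I(a)$ of an element consists of the queries true at $a$ in $I$. For a color $c$, let $\prof(c)$ be the set of positions $R^p$ such that the query $x\in R^p$ belongs to $c$. We call $c$ \emph{admissible} if $\prof(c)\in\mathcal P$ for every rule of $\Sigma$ whose body is in $c$.

\begin{definition}
Let $c$ assign a color to each element of an instance $B$. The \textbf{expansion} $B^c$ is obtained by attaching to each element $a$ a fresh copy of each query of $c(a)$, with $a$ in place of the free variable. We call $(B,c)$ \textbf{coherent} if $\col_{B^c}(a)=c(a)$ for all $a\in\dom(B)$.
\end{definition}

\begin{lemma}[Pullback]\label{lem:pullback}
$(B,c)$ is coherent iff there is a homomorphism $h$ from $B$ to some instance $M$ such that $c=\col_M\circ h$. In particular, a colored instance is coherent if it has a color-preserving homomorphism to a coherent one.
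\end{lemma}

\begin{proof}
If $(B,c)$ is coherent, take $M=B^c$. Conversely, $h$ extends to a homomorphism from $B^c$ to $M$, so $c(a)\subseteq\col_{B^c}(a)\subseteq\col_M(h(a))=c(a)$. The last claim follows by composition.
\end{proof}

\begin{definition}
A \textbf{type} $t$ on an $n$-ary relation $R$ consists of admissible colors $t_1,\dots,t_n$ and a preorder $\preceq_t$ on the positions of $R$, such that:
\begin{itemize}
\item a single $R$-fact with distinct elements colored $t_1,\dots,t_n$ is coherent;
\item for each $p$, the set $\{q\mid p\preceq_t q\}$ is closed.
\end{itemize}
We write $\approx_t$ and $\prec_t$ for the symmetric and strict parts of $\preceq_t$.
\end{definition}

Coherence gives $R^p\in\prof(t_p)$. The intended meaning of $p\preceq_t q$ is that any fact which agrees at $p$ with a fact of type $t$ also agrees with it at $q$. The \emph{colors of} a set $T$ of types are the colors $t_p$ for $t\in T$.

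\begin{definition}
A set $T$ of types is \textbf{balanced} if it has a \textbf{weighting}. This consists of positive rationals $w(c)$ for the colors $c$ of $T$, and $w(t,p)$ for the types $t\in T$ and their positions $p$, such that:
\begin{itemize}
\item[(W1)] for each color $c$ of $T$ and each $R^p\in\prof(c)$, we have $w(c)=\sum w(t,p)$, summing over the types $t\in T$ on $R$ with $t_p=c$;
\item[(W2)] $w(t,p)=w(t,q)$ if $p\approx_t q$, and $w(t,p)>w(t,q)$ if $p\prec_t q$.
\end{itemize}
\end{definition}

\begin{definition}
A \textbf{labeling} of a finite instance $I$ by $T$ consists of a coloring $c$ of $I$ and a type $t^F\in T$ for each fact $F$, such that:
\begin{itemize}
\item[(L1)] if $F=R(\mathbf a)$, then $t^F$ is a type on $R$ and $t^F_p=c(a_p)$ for all $p$;
\item[(L2)] $(I,c)$ is coherent;
\item[(L3)] every overlap $\ovl(F,F')$ in $I$ is closed, and is upward closed for $\preceq_{t^F}$.
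\end{itemize}
\end{definition}

\subsection{Plan of the Proof}

Our positive results rest on the following characterization. The set $T^*$ in it does not depend on the data.

\begin{theorem}[Certificates]\label{thm:cert}
There is a largest balanced set $T^*$, and it can be computed in polynomial time from the list of all types. A finite instance has a finite superinstance satisfying $\Sigma$ iff it has a labeling by $T^*$.
\end{theorem}

Table~\ref{tab:plan} lists the steps. Each section begins with the statement that it establishes.

\begin{table}[ht]
\centering
\caption{Steps of the positive results.}\label{tab:plan}
\begin{tabular}{lll}
\toprule
 & \textbf{From} & \textbf{To}\\
\midrule
Section~\ref{sec:weigh} & a finite model & a weighting and a labeling\\
Section~\ref{sec:realize} & the weights of one type & a block satisfying the FDs\\
Section~\ref{sec:glue} & a weighting and a labeling & a finite model\\
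Section~\ref{sec:counting} & unary rules and a query & basic rules\\
Section~\ref{sec:horn} & any model of $\clo$ & a weighting and a labeling\\
\bottomrule
\end{tabular}
\end{table}

\section{Weighing Finite Models}\label{sec:weigh}

We first prove all of Theorem~\ref{thm:cert} except the construction of models.

For a fact $F$ of a finite instance $M$, let $[F]_p$ be the set of facts of $M$ of the same relation that agree with $F$ at $p$. When $M\models\Sigma$, the \emph{type of} $F=R(\mathbf a)$ in $M$ has colors $\col_M(a_p)$, and has $p\preceq q$ iff $[F]_p\subseteq[F]_q$.

\begin{lemma}[Weighing]\label{lem:weigh}
The types of the facts of a finite model $M$ of $\Sigma$ form a balanced set. Together with $\col_M$, they give a labeling of every subinstance of $M$.
\end{lemma}

\begin{proof}
The colors of $M$ are admissible because $M$ satisfies the rules, and Lemma~\ref{lem:pullback} gives all the required coherence. We have
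\[
\{q\mid[F]_p\subseteq[F]_q\}=\bigcap_{F'\in[F]_p}\ovl(F,F'),
\]
which is closed. So we have indeed defined types. Conditions (L1) and (L3) hold by definition and because $M\models\Phi$.

Let $w(c)$ be the number of elements of color $c$, and put
\[
w(t,p)=\sum_{F\text{ of type }t}\frac1{|[F]_p|}.
\]
If $R^p\in\prof(c)$, then every element of color $c$ occurs at $R^p$. The facts in which it does so contribute exactly $1$ to the sum in (W1), which proves (W1). Condition (W2) holds term by term.
\end{proof}

A union of balanced sets is balanced: extend the weightings by zero and add them. So $T^*$ exists, and the Weighing Lemma gives the forward implication of Theorem~\ref{thm:cert}.

To compute $T^*$, start with the set $T$ of all types. Consider the non-negative solutions of (W1) and (W2) for $T$, with $>$ relaxed to $\geq$. Each $t\in T$ comes with strict inequalities, namely $w(t,p)>0$ and those of (W2). For each of these, test by linear programming whether some solution satisfies it. If a test fails, then $t$ lies in no balanced subset of $T$, since a weighting of that subset, extended by zero, would pass the test. In that case remove $t$ and start again. When no test fails, the sum of the solutions found is a weighting, so $T=T^*$.

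\section{Realizing Weights under FDs}\label{sec:realize}

We now show that, up to scaling, (W2) is the only condition on the sizes of the columns of a relation. In particular, higher-arity FDs add no further condition.

\begin{theorem}[Realization]\label{thm:realize}
Let $\preceq$ be a preorder on the positions of $R$ such that every set $\{q\mid p\preceq q\}$ is closed. Let $v$ be a positive rational vector with $v_p=v_q$ when $p\approx q$, and $v_p>v_q$ when $p\prec q$. Then there are an integer $m\geq1$ and a finite $R$-instance $B\models\Phi$ whose projections $\pi_{R^p}(B)$ are pairwise disjoint and have size exactly $mv_p$.
\end{theorem}

The building blocks are a variant of the dense interpretations of \cite{AB}. We combine them to reach prescribed sizes exactly.

\begin{proof}
Let $n$ be the arity of $R$, and let $D$ range over the non-empty downward closed sets of positions. For an integer $\ell\geq2$, the instance $B_{D,\ell}$ has one fact for each function $f\colon\{1,\dots,n\}\setminus D\to\{1,\dots,\ell\}$. The element of this fact at position $p$ is the pair formed by $p$ and the restriction of $f$ to $\{r\notin D\mid r\not\preceq p\}$.

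If $f$ and $g$ differ exactly on a non-empty set $\Delta$, then their facts agree at $p$ iff $r\preceq p$ for all $r\in\Delta$. Their overlap is thus an intersection of closed sets. Hence $B_{D,\ell}\models\Phi$.

Divide the sizes of the projections of $B_{D,\ell}$ by $\ell^{n-|D|}$. This gives the vector $u_{D,\ell}$ with entries
\[
(u_{D,\ell})_p=\ell^{-|\{r\notin D\,\mid\, r\preceq p\}|}.
\]
It lies in the space $V$ of vectors that are constant on $\approx$-classes. Its entries are $1$ on $D$ and at most $1/\ell$ elsewhere, so it tends to the indicator vector $\mathbf1_D$ as $\ell\to\infty$.

For a small rational $\varepsilon>0$, the vector $v'=v-\varepsilon\sum_D\mathbf1_D$ is positive and is still non-increasing along $\preceq$. Its level sets $\{p\mid v'_p\geq\theta\}$ are downward closed, so $v'$ is a non-negative rational combination of the $\mathbf1_D$. Therefore $v=\sum_D\lambda_D\mathbf1_D$ with \emph{all} $\lambda_D$ positive and rational.

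The vectors $\mathbf1_D$ span $V$, because the class of $p$ is the difference of the downward closed sets $\{r\mid r\preceq p\}$ and $\{r\mid r\prec p\}$. Choose a basis among them. In the equation
\[
v=\sum_D\lambda'_D\,u_{D,\ell},
\]
set $\lambda'_D=\lambda_D$ outside the basis and solve for the other coefficients. For large $\ell$, this is a non-singular rational system in $V$, and its solution tends to the original coefficients. So, for some $\ell$, all $\lambda'_D$ are positive rationals.

Choose $m$ such that all the numbers $m\lambda'_D/\ell^{n-|D|}$ are integers. Let $B$ be the disjoint union of that many copies of each $B_{D,\ell}$.
\end{proof}

\begin{example}
Let $R$ be ternary, with key $R^1$ and FD $R^{2,3}\to R^1$. Let $1\prec2$ and $1\prec3$, with $2$ and $3$ incomparable. Then $B_{\{1\},\ell}$ lists the cells of an $\ell\times\ell$ grid with their two coordinates, and $u_{\{1\},\ell}=(1,1/\ell,1/\ell)$. The FD imposes the non-linear bound $|\pi_{R^1}|\leq|\pi_{R^2}|\cdot|\pi_{R^3}|$, but this bound disappears under scaling.
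\end{example}

\section{Gluing Blocks}\label{sec:glue}

The next result completes the proof of Theorem~\ref{thm:cert}. It also records the shape of the model, which we need later. Call an instance \emph{uniform} if it uses a single relation and its projections are pairwise disjoint.

\begin{theorem}[Gluing]\label{thm:glue}
Let $I$ have a labeling by a balanced set $T$, with coloring $c$. There are a finite superinstance $N$ of $I$ satisfying $\Sigma$, an extension of $c$ to $N$ by colors of $T$, and a partition of the facts of $N$ into \textbf{blocks}, such that:
\begin{itemize}
\item[(G1)] $\col_N(a)\subseteq c(a)$ and $\prof_N(a)=\prof(c(a))$ for every element $a$;
\item[(G2)] the blocks are uniform instances and copies of $I$, where the copies have disjoint domains and one of them is $I$;
\item[(G3)] all facts having a given element at a given position lie in one block;
\item[(G4)] two blocks share at most one element.
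\end{itemize}
\end{theorem}

If $T$ is empty then so is $I$, and we take $N=\emptyset$. Otherwise we proceed in three steps.

\subsection{Choosing the Blocks}\label{sec:choose}

Let $z(t,p)$ be the sum of $1/|[F]_p|$ over the facts $F\in I$ with $t^F=t$, where $[F]_p$ is computed in $I$. By (L3), $p\approx_tq$ implies $z(t,p)=z(t,q)$. After multiplying a weighting $w$ of $T$ by a large integer, we may therefore assume that $w-z$ is positive and satisfies (W2). We may also assume that every color has weight at least $|\dom(I)|$.

Apply the Realization Theorem to each $t\in T$. By taking disjoint copies, we obtain a common integer $m$ and uniform instances $B_t\models\Phi$ with
\[
|\pi_p(B_t)|=m\,(w(t,p)-z(t,p)),
\]
and such that $mw(\gamma)$ is an integer for each color $\gamma$ of $T$. Give the color $t_p$ to the elements of $\pi_p(B_t)$. Then $B_t$ maps onto a single coherent fact, preserving colors, so it is coherent by Lemma~\ref{lem:pullback}.

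The \emph{initial blocks} are the $B_t$ and $m$ colored copies of $I$, all with disjoint domains. Let $E$ be the union of these domains. Let $X$ be a colored set with $mw(\gamma)$ elements of each color $\gamma$ of $T$, which includes the domains of the copies of $I$.

Fix $\gamma$ and $R^p\in\prof(\gamma)$. As in the Weighing Lemma, the number of elements of color $\gamma$ that occur at $R^p$ in the copies of $I$ is $m\sum z(t,p)$, summing over the types $t$ on $R$ with $t_p=\gamma$. By (W1), the number of other elements of $X$ of color $\gamma$ equals the number of elements of color $\gamma$ at $R^p$ in the $B_t$. Choose a bijection from the latter to the former.

These bijections, with the identity on the copies of $I$, form a color-preserving map $f\colon E\to X$ with the following property:
\begin{itemize}
\item[$(*)$] If $a\in X$ and $R^p\in\prof(c(a))$, exactly one element of $f^{-1}(a)$ occurs at $R^p$ in its initial block. If $R^p\notin\prof(c(a))$, none does.
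\end{itemize}
The second sentence holds because the initial blocks are coherent.

\subsection{Removing Short Cycles}

Call a word over $E\cup E^{-1}$ \emph{reduced} if no letter is adjacent to its inverse. There is a finite group $G$ generated by $E$ in which no non-empty reduced word of length at most $2k+2$ evaluates to $1$. This is the residual finiteness of free groups; see also \cite[Section~2.1]{Otto}.

For each initial block $B$ and each $g\in G$, let $B_g$ be the image of $B$ under the injective map $u\mapsto(f(u),gu)$. The $B_g$ are our blocks, and $N$ is their union. Give $(a,g)$ the color of $a$, so that every block is coherent. Identify one of the resulting copies of $I$ with $I$. The copies of $I$ are disjoint because $f$ is the identity on them, so (G2) holds.

Consider an element $(a,h)$ and a position $R^p\in\prof(c(a))$. Let $u$ be given by $(*)$, and let $B$ be its initial block. Then $(a,h)$ occurs at $R^p$ in $B_{hu^{-1}}$ and in no other block. It occurs at no position outside $\prof(c(a))$. This proves that the blocks partition $N$, and it proves (G3) and the claim about profiles in (G1). By (G3), two facts with a non-empty overlap lie in the same block. Every block satisfies $\Phi$, using (L3) for the copies of $I$. Hence $N\models\Phi$.

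The \emph{incidence graph} joins each block to its elements. Label the edge between $B_g$ and $(f(u),gu)$ by $u$. An edge is determined by its label and either endpoint, so adjacent edges have different labels. A cycle of length $2j$ therefore gives a reduced word $u_1(u'_1)^{-1}\cdots u_j(u'_j)^{-1}$ that evaluates to $1$. Thus there is no cycle of length at most $2k+2$. In particular, (G4) holds.

\subsection{Controlling the Queries}

We claim that $\col_J(a)\subseteq c(a)$ for every connected $J\subseteq N$ with at most $k$ facts and every $a\in\dom(J)$. The proof is by induction on $|J|$.

Let $B$ be the block of some fact of $J$ containing $a$. Let $J_1,\dots,J_s$ be the connected components of $J\setminus B$, where possibly $s=0$. As $J$ is connected, each $J_i$ contains an element $b_i$ of $B$. It contains no second one. Indeed, a path in $J_i$ between two elements of $B$ would give a path of length at most $2k-2$ in the incidence graph that avoids $B$, and hence a cycle of length at most $2k$.

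By induction, the pointed query $(J_i,b_i)$ belongs to $c(b_i)$. Map each $J_i$ to its copy attached at $b_i$ in the expansion $B^c$, and map $J\cap B$ identically. This is a homomorphism from $J$ to $B^c$ that fixes $a$. Since $B$ is coherent, the claim follows.

Every match of a query of $\Qk$ lies in such a $J$, so (G1) holds. The colors of $T$ are admissible, so (G1) implies that $N$ satisfies the basic rules. This proves Theorems~\ref{thm:glue} and~\ref{thm:cert}.

\section{Adding Number Restrictions}\label{sec:counting}

We now prove Theorem~\ref{thm:main} by reducing unary rules to basic rules. Fix $I_0$, $Q$, and constraints $\Sigma$ consisting of FDs $\Phi$ and unary rules.

\subsection{Encoding by Basic Rules}

Call a relation \emph{counted} if some counting formula uses it in its atom $A$ or in a binary atom of its formula $\psi$. Counted relations are flat. The other relations of arity at least two are \emph{kept}. For each UFD on a counted relation, with determining position $R^p$, add to $\Sigma$ the rule saying that no element occurs at $R^p$ in two facts. By flatness, this rule is implied by $\Phi$.

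Let $\mu\geq2$ bound the thresholds of the counting formulas. Let $\Theta$ contain the unary subformulas of the rule heads, all formulas $x\in R^p$, and the \emph{loops} $R(x,x)$ for counted binary $R$. A \emph{kind} is a subset of $\Theta$. The kind of an element is the set of formulas of $\Theta$ that it satisfies.

\paragraph{Links.}
A \emph{link} of an instance is one of the following:
\begin{itemize}
\item a counted fact of arity at least three;
\item a set of two distinct elements joined by some counted binary fact, listed in an arbitrary fixed order.
\end{itemize}
The \emph{shape} of a link records the kinds of its entries. In the first case it also records the relation. In the second it records all counted binary facts between the two entries, in both directions.

\paragraph{Encoding and decoding.}
The new signature $\sigma'$ contains the kept relations and a unary relation $K_\kappa$ for each kind $\kappa$. It also contains an $n$-ary relation $L_{s,\mathbf j}$ for each $n$-ary shape $s$ and each $\mathbf j\in\{1,\dots,\mu\}^n$.

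To \emph{encode} a finite instance, retain its kept facts, and add $K_\kappa(a)$ for each element $a$ of kind $\kappa$. For all $a$, $s$ and $p$, rank from $1$ upwards the links of shape $s$ whose $p$-th entry is $a$. For each link $\mathbf a$ of shape $s$, add $L_{s,\mathbf j}(\mathbf a)$, where $j_p$ is its rank at $a_p$ for $s$ and $p$, capped at $\mu$.

To \emph{decode} a $\sigma'$-instance, retain its kept facts. Replace each $K_\kappa(a)$ by the unary facts and loops listed in $\kappa$, and each $L_{s,\mathbf j}(\mathbf a)$ by the counted facts that $s$ records for the link.

A $\sigma'$-instance is \emph{clean} if its binary $L$-facts are on pairwise different sets of two distinct elements, and its other $L$-facts decode to pairwise different facts. In that case its $L$-facts correspond bijectively to the links of its decoding.

\paragraph{Dependencies.}
Let $\Phi'$ contain the FDs of the kept relations. If $s$ is a shape of a relation $R$ of arity at least three, impose the FDs of $R$ on each $L_{s,\mathbf j}$. Last, make $L^p_{s,\mathbf j}$ a key whenever $j_p<\mu$.

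\paragraph{Profiles.}
For a profile $P$ over $\sigma'$, let $n_P(s,p)$ be the number of tuples $\mathbf j$ with $L^p_{s,\mathbf j}\in P$. Call $P$ \emph{consistent} if the following hold.
\begin{itemize}
\item[(P1)] $P$ contains the position of exactly one $K_\kappa$. This $\kappa$ contains some formula $x\in R^p$, and it is the $p$-th kind of $s$ whenever $n_P(s,p)>0$.
\item[(P2)] If $P$ contains some $L^p_{s,\mathbf j}$ with $j_p=\mu$, then $n_P(s,p)\geq\mu$.
\item[(P3)] A formula of $\Theta$ is in $\kappa$ iff it evaluates to true from the following data. The unary facts and loops of $x$ are those of $\kappa$, and its kept positions are those of $P$. It is the $p$-th entry of $n_P(s,p)$ links of shape $s$. Proper unary subformulas take the values given by $\kappa$ and by the kinds in the shapes.
\end{itemize}
These data suffice to evaluate a counting formula. We sum $n_P(s,p)$ over the pairs $(s,p)$ that provide a witness. For a binary atom $A$, we add one if $\kappa$ shows that $x$ itself is a witness.

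Suppose that $\Phi'$ holds and that the profile $P$ of an element satisfies (P2). The number of $L$-facts of shape $s$ having that element at $p$ is then equal to $n_P(s,p)$, or both numbers are at least $\mu$. Indeed, either all the positions involved are keys, or (P2) applies. This has two consequences:
\begin{itemize}
\item The encoding of a finite model of $\Phi$ is clean, satisfies $\Phi'$, and has consistent profiles.
\item In a clean model of $\Phi'$ with consistent profiles, $K_\kappa(a)$ implies that $a$ has kind $\kappa$ in the decoding. This follows from (P3) by induction on formulas.
\end{itemize}

\paragraph{Queries and rules.}
Let $Q'$ be a UCQ over $\sigma'$ stating that one of two things happens. Either the decoding satisfies $Q$, or, for some rule $\beta\to\varphi$, the body $\beta$ holds in the decoding at an element of some $K_\kappa$ with $\varphi\notin\kappa$. To write $Q'$, replace each atom, in all possible ways, by a $\sigma'$-atom whose decoding produces it. When a binary atom is produced as a loop of some $K_\kappa$, identify its two variables.

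A \emph{branch} is obtained by choosing a connected component of each disjunct of $Q'$. It consists of $\Phi'$, basic rules saying that all profiles are consistent, and basic rules forbidding the chosen components. A \emph{seed} is a clean $\sigma'$-instance on $\dom(I_0)$, with at most $|I_0|$ facts, whose decoding contains $I_0$ and satisfies $\Phi$.

\begin{lemma}[Reduction]\label{lem:reduce}
There is a countermodel for $I_0$, $\Sigma$ and $Q$ iff some seed has a finite superinstance that satisfies some branch.
\end{lemma}

\begin{proof}
The encoding of a countermodel falsifies $Q'$, so it satisfies some branch. For each fact of $I_0$, select a fact of the encoding that produces it. The selected facts form a seed.

Conversely, suppose that a seed has such a superinstance. By the Weighing Lemma it has a labeling, so we may take the superinstance to be the model $N$ of the Gluing Theorem.

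Consider two $L$-facts in different blocks. If they share an element, then by (G2) one of them lies in a uniform block, and so has pairwise distinct entries. By (G4), the two facts are not on the same set of elements, and they do not agree at two positions. Seeds and uniform blocks are clean, so it follows that $N$ is clean.

Let $M\supseteq I_0$ be the decoding of $N$. The relations $K_\kappa$ give the true kinds in $M$, and $N\not\models Q'$. Hence $M$ satisfies the rules and falsifies $Q$.

It remains to check $\Phi$. The FDs of kept relations hold in $N$. The UFDs of counted relations follow from the rules that we added. A violation of any other FD would come from two $L$-facts of arity at least three that agree at two positions, and these lie in one block. That block is not a copy of the seed, since the decoding of the seed satisfies $\Phi$. It is not uniform either, since the two facts would then have the same relation and violate $\Phi'$.
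\end{proof}

\subsection{Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce} and Theorem~\ref{thm:cert}, there is a countermodel iff, for some branch, some seed has a labeling by the set $T^*$ of that branch.

The signature $\sigma'$ has exponentially many relations, of polynomial arity. The query $Q'$ has exponentially many disjuncts, each of polynomial size. So $k$ is polynomial and $|\Qk|$ is singly exponential. There are therefore at most doubly exponentially many profiles, colors, types, branches, seeds and candidate labelings. Coherence is tested by evaluating the queries of $\Qk$ on an expansion. Exhaustive search thus runs in 2EXPTIME.

If $\Sigma$ and $Q$ are fixed, so are the branches and their sets $T^*$. A seed and a labeling can then be guessed and checked in polynomial time. This gives the coNP bound.

The lower bounds need no FDs. CQ entailment in the description logic $\mathcal{ALCI}$ is 2EXPTIME-hard \cite{Lutz}. This logic is expressible by unary rules, and it is finitely controllable because it is guarded \cite{BGO}. For data complexity, take a rule giving each vertex of a graph one of three colors, and a UCQ asking for a monochromatic edge. The query is entailed iff the graph is not 3-colorable.
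\end{proof}

\subsection{Guarded Constraints}

\begin{proposition}\label{prp:guarded}
FQA remains decidable if we add to $\Sigma$ a constant-free guarded sentence $\chi$ whose non-unary relations are not counted and carry no FD.
\end{proposition}

\begin{proof}
In $\chi$, replace each unary atom by the disjunction of the $K_\kappa$ that list it. Call the $K_\kappa$ and the non-unary relations of $\chi$ \emph{free}. We claim that a countermodel exists iff there are a branch, a balanced set $T$ for it, a seed $I$ labeled by $T$, and a finite coherent colored extension $I^+$ of $I$ such that:
\begin{itemize}
\item[(i)] all facts of $I^+\setminus I$ are free;
\item[(ii)] $I^+\models\chi$;
\item[(iii)] the colors used in $I^+$ are exactly those of $T$;
\item[(iv)] each element $a$ of $I^+$ occurs at all free positions of $\prof(c(a))$.
\end{itemize}
Given a countermodel, take the types of its encoding, and add all free facts of the encoding to the seed.

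Conversely, modify Section~\ref{sec:choose} as follows. Keep $z$, make all color weights at least $|\dom(I^+)|$, and use copies of $I^+$ in place of copies of $I$. Omit the blocks $B_t$ of free relations. Then add each remaining element $a'$ of $X$, in turn, to the first copy of $I^+$. To do so, choose by (iii) an element $a$ of the same color in that copy, and duplicate every free fact containing $a$, with all occurrences of $a$ replaced by $a'$.

The map $a'\mapsto a$ is a color-preserving homomorphism, so the block stays coherent. On the free facts it induces a guarded bisimulation. By (iv), property $(*)$ now holds for the free positions, and it holds as before for the others. The rest of the gluing construction and the proof of Lemma~\ref{lem:reduce} apply unchanged. The free part of $N$ is a disjoint union of instances that are guarded bisimilar to the free part of $I^+$. Guarded sentences are invariant under guarded bisimulation, so $N\models\chi$. This proves the claim.

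There are finitely many choices of the branch, $T$ and the labeled seed. For each, introduce one unary relation per color. Conditions (ii)--(iv), and the requirement that each element has one color, are guarded sentences. Incoherence is witnessed by a colored subinstance with at most $k$ facts, and is preserved by color-preserving homomorphisms, so it is expressed by a UCQ. Condition (i) can be restored by deleting facts. The existence of $I^+$ is therefore an FQA problem for the guarded fragment, which is decidable \cite{BGO}.
\end{proof}

\section{Closing Horn Rules}\label{sec:horn}

We now prove Theorem~\ref{thm:horn}. Let $\Sigma$ consist of FDs and Horn rules. Finite models of $\Sigma$ satisfy $\clo$, which gives one implication.

For the other, fix a possibly infinite superinstance $U$ of $I_0$ that satisfies $\clo$ and falsifies $Q$. We must build a countermodel. Replace each disjunct of $Q$ by one of its connected components that is false in $U$. Let $k$ bound the sizes of these components and of the rule bodies of $\Sigma$.

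\subsection{Least Labelings}

Let $T_\Sigma$ be the set of types of facts of finite models of $\Sigma$. It is a union of balanced sets, so it is balanced. For types on the same relation, write $t\leq t'$ if $t_p\subseteq t'_p$ for all $p$ and ${\preceq_t}\subseteq{\preceq_{t'}}$.

In the direct product of two finite models, colors are intersections of colors and overlaps are intersections of overlaps. So the product is again a model. Further, $[F\times F']_p=[F]_p\times[F']_p$, so the preorder of a product fact is the intersection of the two preorders. Hence $T_\Sigma$ is closed under componentwise intersection. Models are also closed under disjoint union, and the instance with all facts on a single element is a model.

For an element $a$ of a finite instance $J$, let $J_a$ be its connected component, seen as a query pointed at $a$.

\begin{lemma}[Least labeling]\label{lem:least}
Let $e$ be a homomorphism from a finite instance $J$ to $U$, such that $\ovl(e(F),e(F'))=\ovl(F,F')$ whenever the latter is non-empty. Then $J$ has a labeling by $T_\Sigma$ in which $c(a)$ is the set of queries $\alpha\in\Qk$ such that all finite models of $\Sigma$ satisfy $J_a(x)\to\alpha(x)$.
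\end{lemma}

\begin{proof}
Each homomorphism from $J$ to a finite model assigns colors to the elements of $J$ and types to its facts. There is at least one such assignment, and there are finitely many. The product of one witness for each gives a least assignment $(c,t^F)$. It satisfies (L1), and it satisfies (L2) by Lemma~\ref{lem:pullback}.

A homomorphism from one component of $J$ to a finite model extends to all of $J$, once we add a disjoint one-element model to the target. So $c$ is as stated. For the same reason, if $p\preceq_{t^F}q$, then all finite models satisfy the corresponding conditional UFD whose body is the component of $F$. This conditional UFD then holds in $U$.

Thus $\ovl(e(F),e(F'))$ is upward closed for $\preceq_{t^F}$, and it is closed because $U\models\Phi$. The assumption on $e$ now gives (L3).
\end{proof}

The Horn rules of $\clo$ have only one atom in their heads. The next lemma shows that larger heads follow from them.

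\begin{lemma}[Pointed implications]\label{lem:pointed}
Let $\beta$ be any pointed query and let $\alpha\in\Qk$. If all finite models of $\Sigma$ satisfy $\forall x\,(\beta(x)\to\alpha(x))$, then so does $U$.
\end{lemma}

\begin{proof}
Let $J^0\subseteq U$ be the image of a match of $\beta$ at an element $a$. Its elements have \emph{level} $0$, and we let $e$ be the identity on them. For $i=0,\dots,k-1$, consider each element $b$ of level $i$ and each position of $\prof_U(e(b))$ where $b$ does not yet occur. Add a fact with $b$ at that position and fresh elements of level $i+1$ elsewhere, and extend the homomorphism $e$ to it. Call the result $J$.

Distinct facts of $J$ with a non-empty overlap both lie in $J^0$, so Lemma~\ref{lem:least} applies. Let $N\supseteq J$ be the finite model that the Gluing Theorem builds from this labeling. For $b$ of level less than $k$, we have
\[
\prof_N(b)=\prof(c(b))\subseteq\prof_U(e(b))=\prof_J(b).
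\]
The inclusion holds because $R^p\in\prof(c(b))$ means that the Horn rule $J_b(x)\to x\in R^p$ is in $\clo$. By (G3), every fact of $N$ containing $b$ therefore lies in $J$.

Now $N$ satisfies $\beta$ at $a$, so it satisfies $\alpha$ at $a$. Levels within a fact of $J$ differ by at most one, and $\alpha$ is connected with at most $k$ atoms. So the match lies in $J$. Composing it with $e$ shows that $\alpha$ holds at $a$ in $U$.
\end{proof}

\subsection{Keeping Only the Necessary Types}

Let $c$ be a color of $T_\Sigma$ and let $R^p\in\prof(c)$. The set of types $t\in T_\Sigma$ on $R$ with $t_p\supseteq c$ is non-empty and closed under intersection. Let $g(c,R^p)$ be its least element. For all $t\in T_\Sigma$ on $R$, we then have
\begin{equation}\label{eq:least}
t_p\supseteq c\iff t\geq g(c,R^p).
\end{equation}

Label $I_0$ by Lemma~\ref{lem:least}, with $e$ the identity. Let $T_0\subseteq T_\Sigma$ be the smallest set that contains the types of this labeling, and that contains $g(c,R^p)$ whenever $c$ is a color of $T_0$ and $R^p\in\prof(c)$.

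\begin{lemma}[Soundness]\label{lem:sound}
For each color $c$ of $T_0$, some element of $U$ satisfies all the queries of $c$.
\end{lemma}

\begin{proof}
For the color of $a\in\dom(I_0)$, the element $a$ itself works, by Lemma~\ref{lem:pointed}.

For the induction step, let $a$ satisfy all the queries of $c$ in $U$, and let $t=g(c,R^p)$. As $R^p\in\prof(c)$, there is a fact $R(\mathbf b)$ in $U$ with $b_p=a$. Fix a position $q$, and let $\beta$ be the query $R(\mathbf x)\wedge\bigwedge_{\alpha\in c}\alpha(x_p)$, pointed at $x_q$. By \eqref{eq:least}, $\beta$ implies every query of $t_q$ in finite models. It holds at $b_q$ in $U$, so Lemma~\ref{lem:pointed} shows that $b_q$ satisfies all the queries of $t_q$.
\end{proof}

\begin{lemma}[Reweighting]\label{lem:reweigh}
The set $T_0$ is balanced.
\end{lemma}

\begin{proof}
Take an integer weighting $w$ of $T_\Sigma$. Define cumulative weights by summing over the colors and types of $T_\Sigma$:
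\[
W(c)=\sum_{c'\supseteq c}w(c'),\qquad W(t,p)=\sum_{t'\geq t}w(t',p).
\]
They decrease strictly when $c$ or $t$ increases. They satisfy (W2), because $p\preceq_tq$ implies $p\preceq_{t'}q$ for all $t'\geq t$. Summing (W1) over $c'\supseteq c$ and using \eqref{eq:least} gives
\begin{equation}\label{eq:cumul}
W(c)=W(g(c,R^p),p)\qquad\text{for }R^p\in\prof(c).
\end{equation}

Let $\lambda$ be a large integer. From now on, all sums range over the colors and types of $T_0$. Define $w'$ by downward induction from the equations
\[
\sum_{c'\supseteq c}w'(c')=\lambda^{W(c)},\qquad\sum_{t'\geq t}w'(t',p)=\lambda^{W(t,p)}.
\]
Since the exponents decrease strictly, we have $w'(c)\sim\lambda^{W(c)}$ and $w'(t,p)\sim\lambda^{W(t,p)}$ as $\lambda\to\infty$. For large $\lambda$, this gives positivity and the strict inequalities of (W2). If $p\approx_tq$, then $p\approx_{t'}q$ for all $t'\geq t$, so $w'(t,p)=w'(t,q)$ by downward induction.

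For (W1), let $c$ be a color of $T_0$ and let $R^p\in\prof(c)$. As $g(c,R^p)\in T_0$, equations \eqref{eq:least} and \eqref{eq:cumul} yield
\[
\sum_{c'\supseteq c}w'(c')=\lambda^{W(g(c,R^p),p)}=\sum_{c'\supseteq c}\ \sum_{t\text{ on }R,\ t_p=c'}w'(t,p).
\]
Downward induction on $c$ now gives (W1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horn}]
The instance $I_0$ is labeled by the balanced set $T_0$, so the Gluing Theorem gives a finite model $N\supseteq I_0$ of $\Sigma$. If a disjunct of $Q$ held in $N$, then by (G1) a pointed version of it would belong to a color of $T_0$. By Lemma~\ref{lem:sound} it would hold in $U$, a contradiction. So $N$ is a countermodel.

For data complexity, try each choice of one component per disjunct of $Q$. Let $T$ be the fixed set of types realized in the finite models of $\Sigma$ that falsify these components. As before, $T$ is balanced and closed under intersection. By the Weighing Lemma and the Gluing Theorem, we must decide whether $I_0$ has a labeling by $T$.

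Start with empty colors, and repeat two steps until nothing changes:
\begin{itemize}
\item Replace each $c(a)$ by the color of $a$ in the expansion $I_0^c$.
\item For each fact, take the least type of $T$ on its relation whose colors contain the current colors of its entries, and add the colors of that type to those entries. Fail if there is no such type.
\end{itemize}
This takes polynomial time, and the assignment stays below every labeling by $T$. If it does not fail, the result satisfies (L1) and (L2). Its preorders are the least possible, so a labeling exists iff the result satisfies (L3).
\end{proof}

\section{Undecidable Extensions}\label{sec:undec}

We finally prove Theorem~\ref{thm:undec}, by a reduction from the following problem.

\begin{theorem}[Slobodskoi \cite{Slob}; see {\cite[Theorem~2.1]{BW}}]\label{thm:slob}
There is a finitely presented group $\Gamma$ for which no algorithm decides whether a given word has trivial image in every finite quotient.
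\end{theorem}

Fix a finite connected two-dimensional simplicial complex with fundamental group $\Gamma$ and base vertex $u_0$. We may assume that every edge lies in a triangle, by attaching a triangle with a new vertex where necessary. Words translate effectively to non-empty closed edge paths at $u_0$. The group $\Gamma$ consists of the closed paths at $u_0$, modulo backtracks and boundaries of triangles. A \emph{cell} is an edge or a triangle.

\paragraph{Constraints.}
The relation $R$ has a position $0$, a position $s$ for each cell, and two positions $u,\bar u$ for each vertex. We write $R[p{:}x,\,q{:}y,\dots]$ for an atom with the indicated entries and distinct existential variables elsewhere. There are unary relations $A_u$ for the vertices and $B_s$ for the cells. The instance is $I_0=\{A_{u_0}(a)\}$.

All three cases share the following UIDs and UFDs:
\begin{itemize}
\item $R^0$ is a key, and $A_u(x)\to x\in R^0$ for each $u$;
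\item $R^e\to R^\tau$ whenever $e$ is an edge of a triangle $\tau$;
\item for $u\in s$, a fresh binary relation is a bijection from $A_u$ onto $B_s$.
\end{itemize}
Cases (b) and (c) also use the Horn rules
\begin{equation}\label{eq:into}
A_u(x)\wedge R[0{:}x,\,s{:}y]\to B_s(y)\qquad(u\in s).
\end{equation}
The remaining constraints depend on the case:
\begin{itemize}
\item[(a)] For $u\in s$, the rule $B_s(y)\to\exists x\,(R[0{:}x,\,s{:}y]\wedge A_u(x))$.
\item[(b)] For each triangle $\tau$ and $u\in\tau$, the rules
\[
B_\tau(y)\to\exists z\,R[\tau{:}y,\,u{:}z,\,\bar u{:}z]\qquad\text{and}\qquad R[0{:}x,\,u{:}z,\,\bar u{:}z]\to A_u(x).
\]
\item[(c)] For $u\in s$, the rule $A_u(x)\to R[0{:}x,\,u{:}o]$, where $o$ is the constant, and the FD $R^{s,u}\to R^0$.
\end{itemize}
In (b), every head has its exported variable at a single position. The \emph{non-conflicting} condition \cite[Definition~5.2]{AB15} then only requires that this position is not the left-hand side of an FD when the head repeats an existential variable. It holds because no FD has left-hand side $R^\tau$.

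In a model, for $x\in\pi_{R^0}$, let $f_s(x)$ be the entry at $s$ of the unique $R$-fact with key $x$.

\begin{lemma}[Bijections]\label{lem:bij}
In all three cases, in every finite model, $f_s$ is a bijection from $A_u$ onto $B_s$ whenever $u\in s$.
\end{lemma}

\begin{proof}
The sets $A_u$ and $B_s$ have the same finite size. In case (a) we have $B_s\subseteq f_s(A_u)$, which suffices. In case (b), the same argument applies to triangles. For an edge $e$, choose a triangle $\tau$ containing it. By the UFD $R^e\to R^\tau$, the map $f_\tau$ factors through $f_e$, so $f_e$ is injective on $A_u$. Its image lies in $B_e$ by \eqref{eq:into}. In case (c), all facts with a key in $A_u$ agree at position $u$. The FD then makes $f_s$ injective on $A_u$, and we use \eqref{eq:into} again.
\end{proof}

\paragraph{Query.}
Let $\omega=u_0u_1\cdots u_\ell$ be a closed path, with edges $e_i=\{u_i,u_{i+1}\}$. Let $q_\omega$ be the existential closure of
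\[
\bigwedge_{0\leq i<\ell}A_{u_i}(x_i)\wedge R[0{:}x_i,\,e_i{:}y_i]\wedge R[0{:}x_{i+1},\,e_i{:}y_i],
\]
where $x_\ell$ denotes $x_0$.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
We show that $q_\omega$ is finitely entailed iff $\omega$ is trivial in every finite quotient of $\Gamma$. Theorem~\ref{thm:slob} then gives the result.

Take a finite model. For an edge $e=\{u,v\}$, Lemma~\ref{lem:bij} gives a bijection $g_{uv}\colon A_u\to A_v$, which sends $x$ to the unique $x'\in A_v$ with $f_e(x')=f_e(x)$. Its inverse is $g_{vu}$. If $\tau$ is a triangle containing $e$, then $g_{uv}$ preserves $f_\tau$, by the UFD $R^e\to R^\tau$. The composition around $\tau$ therefore preserves $f_\tau$. It is the identity, because $f_\tau$ is injective on $A_u$.

Hence $\Gamma$ acts on the finite non-empty set $A_{u_0}$, and $q_\omega$ holds iff $\omega$ has a fixed point. If $\omega$ is trivial in every finite quotient, it acts as the identity, so $q_\omega$ holds.

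Conversely, let $\theta$ be a homomorphism from $\Gamma$ to a finite group $H$, with $\theta(\omega)\neq1$. Fix a spanning tree of the complex. Let $\eta(u,v)$ be the image under $\theta$ of the closed path that follows the tree to $u$, crosses the edge to $v$, and returns along the tree. Put $\eta(u,u)=1$. Then $\eta(u,v)\eta(v,v')=\eta(u,v')$ whenever $u,v,v'$ lie in a common cell.

Choose a vertex $v_s$ in each cell $s$. Let $A_u=\{u\}\times H$ and $B_s=\{s\}\times H$, with $a=(u_0,1)$, and interpret the binary relations by any bijections. For each $(u,h)$, create one $R$-fact with:
\begin{itemize}
\item $(u,h)$ at position $0$;
\item $(s,\,h\,\eta(u,v_s))$ at each cell $s$ containing $u$;
\item $o$ at positions $u$ and $\bar u$;
\item distinct fresh elements elsewhere.
\end{itemize}
Two distinct facts, for $(u,h)$ and $(v,h')$, agree at an edge $e$ iff $e=\{u,v\}$ and $h'=h\,\eta(u,v)$. They then agree at every triangle containing $e$, so the UFDs hold. Each $f_s$ maps $A_u$ bijectively onto $B_s$ for $u\in s$. The facts with a key in $A_u$ have $o$ at positions $u$ and $\bar u$, and all other facts have fresh elements there. These two observations give all the remaining constraints, in all three cases.

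In this model, $\omega$ acts on $A_{u_0}$ by right multiplication by $\theta(\omega)$. It has no fixed point, so $q_\omega$ is false.
\end{proof}

\section{Conclusion}

We have shown that FQA under arbitrary FDs stays decidable when UIDs are extended with arbitrary conjunctive bodies, Boolean heads, and number restrictions on flat relations, and we have determined its complexity. For Horn rules, FQA is still UQA under the finite closure. Of the features raised in \cite{AB}, disjunction and conjunction in bodies can thus be added, while conjunction in heads and constants cannot in general.

Two questions remain open here. Flatness cannot be dropped from Theorem~\ref{thm:main}, but we have not classified the individual non-flat sets of FDs that allow number restrictions. Further, the closure in Theorem~\ref{thm:horn} is defined semantically, and we have not given deduction rules for it in the style of \cite{CKV,ILS}.

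\begin{thebibliography}{99}
\bibitem{AB15} A.~Amarilli and M.~Benedikt. Combining existential rules and description logics. \emph{IJCAI}, 2015. Extended version, arXiv:1505.00326.
\bibitem{AB} A.~Amarilli and M.~Benedikt. Finite open-world query answering with number restrictions. \emph{ACM Transactions on Computational Logic}, 2020. arXiv:2003.02521.
\bibitem{BGO} V.~B\'ar\'any, G.~Gottlob and M.~Otto. Querying the guarded fragment. \emph{Logical Methods in Computer Science} 10(2), 2014.
\bibitem{BW} M.~R.~Bridson and H.~Wilton. The triviality problem for profinite completions. \emph{Inventiones Mathematicae} 202, 2015. arXiv:1401.2273.
\bibitem{CLR} A.~Cal\`i, D.~Lembo and R.~Rosati. On the decidability and complexity of query answering over inconsistent and incomplete databases. \emph{PODS}, 2003.
\bibitem{CDL} D.~Calvanese, G.~De~Giacomo and M.~Lenzerini. Identification constraints and functional dependencies in description logics. \emph{IJCAI}, 2001.
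\bibitem{CL} D.~Calvanese and M.~Lenzerini. On the interaction between ISA and cardinality constraints. \emph{ICDE}, 1994.
\bibitem{CKV} S.~S.~Cosmadakis, P.~C.~Kanellakis and M.~Y.~Vardi. Polynomial-time implication problems for unary inclusion dependencies. \emph{Journal of the ACM} 37(1), 1990.
\bibitem{Fagin} R.~Fagin. Horn clauses and database dependencies. \emph{Journal of the ACM} 29(4), 1982.
\bibitem{ILS} Y.~Ib\'a\~nez-Garc\'ia, C.~Lutz and T.~Schneider. Finite model reasoning in Horn description logics. \emph{KR}, 2014.
\bibitem{JK} D.~S.~Johnson and A.~Klug. Testing containment of conjunctive queries under functional and inclusion dependencies. \emph{Journal of Computer and System Sciences} 28(1), 1984.
\bibitem{LN} M.~Lenzerini and P.~Nobili. On the satisfiability of dependency constraints in entity-relationship schemata. \emph{VLDB}, 1987.
\bibitem{Lutz} C.~Lutz. The complexity of conjunctive query answering in expressive description logics. \emph{IJCAR}, 2008.
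\bibitem{LST} C.~Lutz, U.~Sattler and L.~Tendera. The complexity of finite model reasoning in description logics. \emph{Information and Computation} 199, 2005.
\bibitem{Otto} M.~Otto. Highly acyclic groups, hypergraph covers, and the guarded fragment. \emph{Journal of the ACM} 59(1), 2012.
\bibitem{PH} I.~Pratt-Hartmann. Data-complexity of the two-variable fragment with counting quantifiers. \emph{Information and Computation} 207(8), 2009.
\bibitem{Ros08} R.~Rosati. Finite model reasoning in DL-Lite. \emph{ESWC}, 2008.
\bibitem{Ros11} R.~Rosati. On the finite controllability of conjunctive query answering in databases under open-world assumption. \emph{Journal of Computer and System Sciences} 77(3), 2011.
\bibitem{Slob} A.~M.~Slobodskoi. Undecidability of the universal theory of finite groups. \emph{Algebra i Logika} 20(2), 1981.
\end{thebibliography}

\end{document}
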